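\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Oriented cycles and bispindles in strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Havet, Lochet, and Nisse conjectured that for every oriented cycle $C$, every strongly connected digraph of sufficiently large chromatic number contains a subdivision of $C$. We prove this conjecture with a bound that is polynomial in the length of $C$. We also prove the bispindle conjecture of Cohen, Havet, Lochet, and Lopes, with a bound of optimal order: for $k\geq 2$, every strongly connected digraph with chromatic number greater than $22k$ contains two paths from some vertex $x$ to another vertex $y$ and one path from $y$ to $x$, all internally disjoint and all of length at least $k$. In particular, we obtain a linear bound for cycles with two blocks, improving the quadratic bound of Kim, Kim, Ma, and Park. Both proofs place the vertices around a circle on which only nonadjacent vertices may pass each other, as in Defant and Kravitz's study of friends-and-strangers graphs. Counting laps around this circle splits a strongly connected digraph into layers that behave much like Hamiltonian digraphs.
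\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $D$ be a digraph with $n$ vertices. Think of the vertices as $n$ runners on a circular track, and call two runners \emph{strangers} if an arc of $D$ joins them and \emph{friends} otherwise. A runner may overtake a friend but never a stranger. If we trace a directed cycle of $D$, always moving clockwise from the tail of an arc to its head, then we go around the track a whole number of times, and no amount of running changes that number. We will use this picture to find prescribed subdigraphs in strongly connected digraphs of large chromatic number.

The starting point of this subject is a theorem of Bondy \cite{Bondy}: a strongly connected digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$, where $\chi(D)$ is the chromatic number of the underlying graph. Thus, large chromatic number forces a subdivision of any given directed cycle. An \dfn{oriented cycle} is an arbitrary orientation of an undirected cycle, and its \dfn{blocks} are its maximal directed subpaths. Cohen, Havet, Lochet, and Nisse showed that for every oriented cycle $C$, there are digraphs of arbitrarily large chromatic number with no subdivision of $C$. They proposed that strong connectivity rules out such examples.

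\begin{conjecture}[\cite{CHLN}]\label{ConjCycles}
For every oriented cycle $C$, there is an integer $f(C)$ such that every strongly connected digraph $D$ with $\chi(D)>f(C)$ contains a subdivision of $C$.
\end{conjecture}

The number of blocks does not change under subdivision, so the conjecture asks for a cycle with an exact number of blocks, all of them long. The case of two blocks, of lengths $k$ and $\ell$, goes back to a question of Addario-Berry, Havet, and Thomass\'e \cite{AHT}. The article \cite{CHLN} settles this case with a bound of $O((k+\ell)^4)$, and it also treats the cycle with four blocks of length $1$. Kim, Kim, Ma, and Park \cite{KKMP} improved the bound for two blocks to $O((k+\ell)^2)$, leaving open whether a linear bound holds. Later work has handled families with few blocks, some of which must have length $1$ (see, for instance, \cite{AlMniny}), and El Joubbeh \cite{ElJoubbeh} proved the conjecture for Hamiltonian digraphs $D$ with the bound $3|V(C)|$. As far as we know, the conjecture has remained open even for cycles with four long blocks.

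A second conjecture concerns a directed cycle with one extra path. A \dfn{$(p,q)$-bispindle} is a union of $p$ directed paths from a vertex $x$ to another vertex $y$ and $q$ directed paths from $y$ to $x$, all pairwise internally disjoint. Cohen, Havet, Lochet, and Lopes \cite{CHLL} constructed strongly connected digraphs of arbitrarily large chromatic number that contain neither a $(3,0)$-bispindle nor a $(2,2)$-bispindle. This leaves the $(2,1)$-bispindles. Let $B(k_1,k_2;k_3)$ be the one whose paths from $x$ to $y$ have lengths $k_1$ and $k_2$ and whose path from $y$ to $x$ has length $k_3$.

\begin{conjecture}[\cite{CHLL}]\label{ConjSpindles}
For all $k_1,k_2,k_3$, there is an integer $g(k_1,k_2,k_3)$ such that every strongly connected digraph $D$ with $\chi(D)>g(k_1,k_2,k_3)$ contains a subdivision of $B(k_1,k_2;k_3)$.
\end{conjecture}

The case $k_2=1$ is proved in \cite{CHLL}. We prove both conjectures in full.

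Our language of friendly swaps comes from Defant and Kravitz's analysis of friends and strangers on a cycle \cite[Section~4]{DK}. They identify the arrangements that can be reached by friendly swaps and rotations with the linear extensions of a toric acyclic orientation (see also \cite{DMR,Pretzel}). They then control these arrangements by recording how far each person has traveled, the point being that people who travel very different distances must be friends. The same equivalence relation on orderings appeared earlier in Bessy and Thomass\'e's proof of a conjecture of Gallai \cite{BT}, and we use their notion of coherence to decide which equivalence class to work in.

\medskip

In Section~\ref{Sec:Laps}, we choose a good arrangement of the runners and sort the vertices by the number of laps that a directed path needs in order to return to a fixed root. For strangers, these numbers differ by at most $1$. Ordinary directed distances have no such property. At the cost of a factor of $2$ in the chromatic number, this reduces both conjectures to what we call \emph{lap digraphs}, a class that generalizes Hamiltonian digraphs.

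In Section~\ref{Sec:Cycles}, we prove Conjecture~\ref{ConjCycles}. If $C$ has $2m$ blocks, each of length at most $k$, then one can take $f(C)=50m^2k^4$. The proof finds a zigzag path that joins its own least vertex to its own greatest vertex and closes it up around the other side of the track.

In Section~\ref{Sec:Bispindles}, we prove Conjecture~\ref{ConjSpindles} with $g(k_1,k_2,k_3)=22\max\{k_1,k_2,k_3,2\}$. This is optimal up to the constant factor, and it gives a linear bound for cycles with two blocks. It also completes the classification of the bispindles whose subdivisions are forced by large chromatic number.

Section~\ref{Sec:Conclusion} collects some open problems.

\subsection{Notation and terminology}\label{Subsec:Notation}
Digraphs are finite and have no loops or repeated arcs, but two opposite arcs are allowed. We write $(u,v)$ for the arc from $u$ to $v$ and $D\vert_W$ for the subdigraph induced by $W$. Paths and cycles in a digraph are directed unless we call them oriented. The \dfn{length} of a path is its number of arcs, and $\dist(u,v)$ is the least length of a path from $u$ to $v$. We also use the following terms.
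\begin{itemize}
\item A digraph is \dfn{strong} if it is strongly connected. Two vertices are \dfn{adjacent} if an arc joins them in either direction.
\item A \dfn{subdivision} of a digraph $F$ is obtained by replacing the arcs of $F$ with internally disjoint paths of positive length in the same directions.
\item An \dfn{$(m,k)$-cycle} is an oriented cycle with exactly $2m$ blocks, each of length at least $k$. It is a subdivision of every oriented cycle that has $2m$ blocks, each of length at most $k$.
\item A \dfn{$k$-bispindle} is a $(2,1)$-bispindle whose three paths have length at least $k$. It is a subdivision of $B(k_1,k_2;k_3)$ whenever $k_1,k_2,k_3\leq k$.
\end{itemize}

We will use two standard facts. First, if all out-degrees of $D$ are at most $d$, or if all in-degrees are at most $d$, then the underlying graph is $2d$-degenerate, so $\chi(D)\leq 2d+1$. Second, every walk in an acyclic digraph is a path.

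\section{Orderings and Laps}\label{Sec:Laps}

Cutting the track at one point turns an arrangement of the runners into a linear \dfn{ordering} of $V(D)$. An arc $(u,v)$ is \dfn{forward} if $u<v$ and \dfn{backward} otherwise. A path is \dfn{increasing} if all of its arcs are forward. The \dfn{winding number} of a cycle is its number of backward arcs, which is always positive.

There are two ways to modify an ordering. A \dfn{friendly swap} interchanges two consecutive vertices that are not adjacent in $D$, and a \dfn{rotation} moves the first vertex to the end. Two orderings are \dfn{equivalent} if a sequence of these moves transforms one into the other. In the notation of \cite{DK}, an equivalence class is the union of a connected component of $\FS(\mathsf{Cycle}_n,Y)$ and its rotations, where $Y$ is the complement of the underlying graph of $D$.

A friendly swap does not change the set of backward arcs. Rotating $v$ to the end makes the arcs leaving $v$ backward and the arcs entering $v$ forward, and a cycle through $v$ uses one arc of each kind. Hence, equivalent orderings assign the same winding number to every cycle.

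An ordering is \dfn{coherent} if every arc lies on a cycle of winding number $1$. The following lemma is due to Bessy and Thomass\'e; we include its short proof.

\begin{lemma}[\cite{BT}]\label{LemCoherent}
Every strong digraph has a coherent ordering.
\end{lemma}

\begin{proof}
Choose an ordering that minimizes the sum of the winding numbers of all cycles, and let $(u,v)$ be an arc. After some rotations, we may assume that $v$ comes first, so $(u,v)$ is backward. Let $R$ be the set of vertices that can be reached from $v$ by increasing paths. If $u\in R$, then $(u,v)$ lies on a cycle of winding number $1$.

Suppose $u\notin R$. Form a new ordering by listing the vertices outside $R$ and then the vertices of $R$, keeping the relative order within each part. Every arc leaving $R$ was already backward, so no new backward arcs appear. The arc $(u,v)$ has become forward, and it lies on a cycle because the digraph is strong. The sum of the winding numbers has therefore decreased, which is a contradiction.
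\end{proof}

Next, we choose a convenient member of the equivalence class. The following is a form of the well-known fact that a toric acyclic orientation of a connected graph has a representative with a prescribed unique source. We prove it by counting how far each runner travels.

\begin{lemma}\label{LemRoot}
Let $r$ be a vertex of a strong digraph. Every ordering is equivalent to one in which $r$ comes first and every other vertex is adjacent to an earlier vertex.
\end{lemma}

\begin{proof}
Rotate until $r$ comes first. If some $v\neq r$ is adjacent to no earlier vertex, move $v$ to the front by friendly swaps and then rotate it to the end. Call this a \emph{turn} of $v$. It leaves the relative order of the other vertices unchanged, so $r$ is again first. Of two adjacent vertices, only the earlier one can take a turn, after which it is the later one. Their turns therefore alternate. Since $r$ never takes a turn, each vertex $v$ takes at most $\dist(r,v)$ turns. Thus, the process stops, and it stops at an ordering of the required kind.
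\end{proof}

We now describe the digraphs to which both conjectures will be reduced. A \dfn{lap digraph} is a digraph with vertex set $\{\rho\}\sqcup L$, together with a linear order on $L$, such that the following hold:
\begin{enumerate}[(L1)]
\item every vertex of $L$ lies on a cycle $\rho\,v_1\cdots v_p\,\rho$ with $v_1<\cdots<v_p$;
\item if $u<v$ are adjacent vertices of $L$, then $L$ contains an increasing path from $u$ to $v$.
\end{enumerate}
We call $\rho$ the \dfn{root}, and we call a cycle as in (L1) a \dfn{lap}. Every lap digraph is strong.

\begin{proposition}\label{PropLayers}
Let $D$ be a strong digraph with at least two vertices. There is a lap digraph $D'$ with vertex set $\{\rho\}\sqcup L$ such that
\begin{enumerate}[(i)]
\item $\chi(D)\leq 2\chi(D'\vert_L)$;
\item if $F\subseteq D'$ is an oriented cycle or a $(2,1)$-bispindle, then $D$ contains a subdivision of $F$.
\end{enumerate}
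\end{proposition}

\begin{proof}
Fix a vertex $r$. Equivalence preserves coherence, so Lemmas~\ref{LemCoherent} and~\ref{LemRoot} provide a coherent ordering in which $r$ comes first and every other vertex is adjacent to an earlier one.

Let $u<v$ be adjacent. An arc joining them lies on a cycle of winding number $1$. Whichever way that arc points, this cycle consists of an increasing path from $u$ to $v$ and a path from $v$ to $u$ with exactly one backward arc. It follows by induction along the ordering that every vertex can be reached from $r$ by an increasing path.

Let $\lambda(v)$ be the least number of backward arcs on a path from $v$ to $r$, and call a path attaining this number \emph{optimal}. Allowing walks would give the same number, and $\lambda(v)=0$ only for $v=r$. The function $\lambda$ is weakly increasing along every increasing path. Along an optimal path, it is constant across forward arcs and drops by $1$ across backward arcs. The two paths from the previous paragraph give
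\begin{equation}\label{EqStrangers}
\lambda(u)\leq\lambda(v)\leq\lambda(u)+1\quad\text{whenever $u<v$ are adjacent.}
\end{equation}

Let $L_j=\lambda^{-1}(j)$. By \eqref{EqStrangers}, we can color $D$ using one palette for the layers $L_j$ with $j$ even and another for those with $j$ odd. Since $L_0=\{r\}$ and $D$ has another vertex, there is some $j\geq1$ with $\chi(D)\leq2\chi(D\vert_{L_j})$. Put $L=L_j$ and $S=L_0\cup\cdots\cup L_{j-1}$. For $v\in S$, an increasing path from $r$ to $v$ and an optimal path from $v$ to $r$ both stay in $S$, so $D\vert_S$ is strong. Let $D'$ be obtained from $D\vert_{S\cup L}$ by contracting $S$ to a single vertex $\rho$ and discarding loops and repeated arcs. Then (i) holds.

Let $v\in L$. An increasing path from $r$ to $v$ ends with a segment in $L$ that is preceded by a vertex of $S$. An optimal path from $v$ to $r$ begins with an increasing segment in $L$ that is followed by a vertex of $S$. These two segments form a lap through $v$, which proves (L1). If $u<v$ are adjacent vertices of $L$, then an increasing path from $u$ to $v$ exists, and it stays in $L$ because $\lambda$ is weakly increasing along it. This proves (L2).

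For (ii), we may assume that $F$ contains $\rho$. Replace each arc of $F$ at $\rho$ by a corresponding arc of $D$ between $S$ and $L$. Suppose first that $\rho$ has in-degree at most $1$ in $F$, so that its out-degree is $1$ or $2$. Let $p\in S$ be the head of the arc entering $S$, or any vertex of $S$ if there is no such arc. Let $q,q'\in S$ be the tails of the arcs leaving $S$, with $q=q'$ if there is only one. Choose a spanning tree of $D\vert_S$ directed away from $p$, and let $z$ be the last common vertex of the tree paths from $p$ to $q$ and from $p$ to $q'$. Add the tree paths from $z$ to $q$ and $q'$, and add the tree path from $p$ to $z$ if an arc enters $S$. The result is a subdivision of $F$ in which $z$ plays the role of $\rho$. If instead $\rho$ has in-degree $2$, then it has out-degree at most $1$, and the same argument applies with all directions reversed.
\end{proof}

\begin{example}
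Suppose $D$ has a Hamiltonian cycle $v_1\cdots v_nv_1$. The ordering $v_1<\cdots<v_n$ is coherent, and $\lambda(v_i)=1$ for all $i>1$. In this case, $D$ is itself a lap digraph with root $v_1$, and one lap contains every vertex. At the other extreme, suppose every arc of $D$ has an opposite arc. Then every ordering is coherent. If we order the vertices by their distance from $r$, then the sets $L_j$ are the usual breadth-first layers.
\end{example}

\section{Oriented Cycles}\label{Sec:Cycles}

The goal of this section is the following theorem. Together with Bondy's theorem, which covers directed cycles, it proves Conjecture~\ref{ConjCycles}.

\begin{theorem}\label{ThmCycles}
Let $C$ be an oriented cycle with $2m$ blocks, each of length at most $k$, where $m\geq1$. Every strong digraph $D$ with $\chi(D)>50m^2k^4$ contains a subdivision of $C$.
\end{theorem}

We begin with the observation that lets us close an oriented path into a cycle.

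\begin{lemma}\label{LemClose}
Let $y<x$ be non-root vertices of a lap digraph. There is a path from $x$ to $y$ that passes through the root $\rho$ and has no internal vertex $v$ with $y\leq v\leq x$.
\end{lemma}

\begin{proof}
Follow a lap through $x$ from $x$ to $\rho$, and then follow a lap through $y$ from $\rho$ to $y$. The internal vertices of the first part are greater than $x$, and those of the second part are less than $y$.
\end{proof}

To apply this lemma, we need an oriented path whose ends are its least and greatest vertices. Fix $k\geq 1$, and let $H$ be an undirected graph on a linearly ordered vertex set. A \dfn{flight} is a path $v_0v_1\cdots v_k$ in $H$ with $v_0<v_1<\cdots<v_k$; its \dfn{bottom} is $v_0$, and its \dfn{top} is $v_k$. A \dfn{staircase of order $m$} is a path in $H$ made of $2m+1$ flights that join the consecutive terms of a sequence
\[b_0,\ t_0,\ b_1,\ t_1,\ \ldots,\ b_m,\ t_m,\]
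where each flight has one of the vertices $b_i$ as its bottom and one of the vertices $t_i$ as its top, and where
\[b_0<b_1<\cdots<b_m\qquad\text{and}\qquad t_0<t_1<\cdots<t_m.\]
The least vertex of a staircase is $b_0$, and the greatest is $t_m$. Deleting the last two flights leaves a staircase of order $m-1$.

The next proof combines two familiar devices: the repeated deletion of extreme entries from the theory of forbidden $0$--$1$ matrices \cite{FH}, and the greedy construction of a sunflower.

\begin{lemma}\label{LemStairs}
Suppose $H$ has no staircase of order $m$, where $m\geq 1$. Then there are sets $A(v)\subseteq V(H)\setminus\{v\}$ of size at most $4m^2k^2$ such that every flight contains a vertex of $A(v)$ for one of its two ends $v$.
\end{lemma}

\begin{proof}
We define families of flights $\mathcal F_0\supseteq\mathcal F_1\supseteq\cdots\supseteq\mathcal F_{2m}$, where $\mathcal F_0$ consists of all flights. At stage $i\in\{1,\ldots,2m\}$, the \emph{pivot} of a flight is its bottom if $i$ is odd and its top if $i$ is even. Its other end is its \emph{free end}.

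For each vertex $v$, select flights in $\mathcal F_{i-1}$ with pivot $v$ one at a time. A flight is available if it meets the previously selected ones only at $v$, and we always select an available flight with the greatest possible free end. Stop when $2mk$ flights have been selected or when none is available. Let $A_i(v)$ be the set of vertices other than $v$ on the selected flights, so that $|A_i(v)|\leq2mk^2$. Let $\mathcal F_i$ consist of the flights in $\mathcal F_{i-1}$ that avoid $A_i(v)$, where $v$ is the pivot of the flight.

Suppose $P\in\mathcal F_i$ has pivot $v$. Then $P$ was available throughout the selection at $v$, so $2mk$ flights were selected. These flights belong to $\mathcal F_{i-1}$, they meet each other and $P$ only at $v$, and their free ends are greater than that of $P$. Consequently, given any set of fewer than $2mk$ vertices not containing $v$, one of these flights avoids it.

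Now suppose there is a flight $P_{2m}\in\mathcal F_{2m}$. For $i=2m,2m-1,\ldots,1$, use the previous paragraph to choose $P_{i-1}\in\mathcal F_{i-1}$ that shares the stage-$i$ pivot of $P_i$, has a greater free end, and is otherwise disjoint from $P_i,\ldots,P_{2m}$. This is possible because $P_{i+1},\ldots,P_{2m}$ have at most $(2m-1)k$ vertices outside $P_i$. The flights $P_{2m},\ldots,P_0$ form a staircase of order $m$, which is a contradiction.

Hence, $\mathcal F_{2m}$ is empty, and we can take $A(v)=A_1(v)\cup\cdots\cup A_{2m}(v)$.
\end{proof}

We also need a weak form of Burr's theorem \cite{Burr} on oriented trees.

\begin{lemma}\label{LemBurr}
Let $P$ be an oriented path with $p\geq1$ arcs. If a digraph $D$ contains no copy of $P$, then $\chi(D)\leq2p^2$.
\end{lemma}

\begin{proof}
Let $W_p=V(D)$. For $i=p,\ldots,1$, let $W_{i-1}$ be the set of vertices in $W_i$ that have at least $p$ out-neighbors in $W_i$ if the $i$-th arc of $P$ points away from the start of $P$, or at least $p$ in-neighbors in $W_i$ otherwise. Each set $W_i\setminus W_{i-1}$ induces a digraph with chromatic number at most $2p-1$. If $W_0$ were nonempty, then we could greedily choose distinct vertices $v_i\in W_i$ for $i=0,\ldots,p$ that form a copy of $P$. Thus, $W_0$ is empty, and $\chi(D)\leq p(2p-1)$.
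\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCycles}]
A subdivision of an $(m,k)$-cycle is again an $(m,k)$-cycle. By Proposition~\ref{PropLayers}, it therefore suffices to show that if $D$ is a lap digraph on $\{\rho\}\sqcup L$ with no $(m,k)$-cycle, then $\chi(D\vert_L)\leq25m^2k^4$. Write $L=L_{\mathrm{near}}\sqcup L_{\mathrm{far}}$, where $L_{\mathrm{near}}$ consists of the vertices $v$ with $\dist(\rho,v)<k$.

We handle $L_{\mathrm{near}}$ by a leveling argument like the one in \cite{CHLN}. Let $P$ be the oriented path with $2m$ blocks of length $k$ whose two ends have out-degree $1$. Suppose a copy of $P$ lies among the vertices at some distance $d\geq1$ from $\rho$, and let $y$ and $y'$ be its ends. Fix a tree of shortest paths from $\rho$, and let $z$ be the last common vertex of the tree paths to $y$ and $y'$. The tree paths from $z$ to $y$ and $y'$ meet the copy of $P$ only at its ends, and they extend its first and last blocks. This produces an $(m,k)$-cycle, so no such copy exists. Applying Lemma~\ref{LemBurr} with $p=2mk$ for each $d<k$, we find that
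\[\chi(D\vert_{L_{\mathrm{near}}})\leq8m^2k^3.\]

Let $H^+$ and $H^-$ be the undirected graphs on $L_{\mathrm{far}}$ whose edges come from the forward arcs and the backward arcs, respectively. We claim that neither graph has a staircase of order $m$.

In a staircase in $H^+$, every flight is directed from its bottom to its top. Lemma~\ref{LemClose} gives a path $Q$ from $t_m$ to $b_0$ that meets the staircase only at its ends. The last flight, the path $Q$, and the first flight combine into a single block from $b_m$ to $t_0$. The remaining $2m-1$ flights are the other blocks of an $(m,k)$-cycle.

In a staircase in $H^-$, every flight is directed from its top to its bottom. Delete the last two flights, and use Lemma~\ref{LemClose} to find a path $Q$ from $t_{m-1}$ to $b_0$ that meets the shortened staircase only at its ends. The resulting oriented cycle has $2m$ blocks, namely, $Q$ and the $2m-1$ remaining flights. Since $Q$ passes through $\rho$ and $b_0\in L_{\mathrm{far}}$, the length of $Q$ exceeds $k$. We again have an $(m,k)$-cycle, and the claim follows.

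Let $A^+(v)$ and $A^-(v)$ be the sets that Lemma~\ref{LemStairs} provides for $H^+$ and $H^-$. The digraph on $L_{\mathrm{far}}$ with arcs from each $v$ to the elements of $A^+(v)\cup A^-(v)$ has out-degrees at most $8m^2k^2$, so it has a proper coloring with $16m^2k^2+1$ colors. No color class $W$ contains a flight of $H^+$ or of $H^-$. Label each $v\in W$ with the pair consisting of the lengths of the longest increasing paths ending at $v$ in $H^+\vert_W$ and in $H^-\vert_W$. Both lengths lie in $\{0,\ldots,k-1\}$, and vertices of $W$ that are adjacent in $D$ receive different labels. Hence,
\[\chi(D\vert_{L_{\mathrm{far}}})\leq(16m^2k^2+1)k^2\leq17m^2k^4.\]
Adding the two estimates gives $\chi(D\vert_L)\leq25m^2k^4$.
\end{proof}

\section{Bispindles}\label{Sec:Bispindles}

The previous section used only condition (L1). By bringing in (L2), we obtain a linear bound for bispindles and prove Conjecture~\ref{ConjSpindles}.

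\begin{theorem}\label{ThmSpindles}
Let $k\geq2$. Every strong digraph $D$ with $\chi(D)>22k$ contains a $k$-bispindle.
\end{theorem}

Until the theorem is proved, let $D$ be a lap digraph on $\{\rho\}\sqcup L$ with no $k$-bispindle. The idea is to discard the vertices near the beginning or end of the track and to show that each remaining component stays close to a single lap.

Split $\rho$ into a source $s$ and a sink $t$. More precisely, let $G$ be the acyclic digraph on $\{s,t\}\sqcup L$ consisting of the forward arcs of $D\vert_L$, an arc $(s,v)$ for each arc $(\rho,v)$ of $D$, and an arc $(v,t)$ for each arc $(v,\rho)$ of $D$. The paths from $s$ to $t$ in $G$ correspond to the laps of $D$, so every vertex of $G$ lies on such a path. Let $h(v)$ be the greatest length of a path in $G$ from $s$ to $v$, and let $h^*(v)$ be the greatest length of a path in $G$ from $v$ to $t$. By (L2), both $h$ and $h^*$ are proper colorings of $D\vert_L$.

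\begin{lemma}\label{LemTwoPaths}
Suppose $G$ contains two internally disjoint paths from $x$ to $y$, each of length at least $k$. Then $h(x)+h^*(y)<k$.
\end{lemma}

\begin{proof}
Suppose not. Take a longest path in $G$ from $y$ to $t$ and a longest path in $G$ from $s$ to $x$. Because $G$ is acyclic, these paths are disjoint, and they meet the two given paths only at $x$ and $y$. Identifying $t$ with $s$ joins them into a path in $D$ from $y$ to $x$ of length at least $k$. This completes a $k$-bispindle.
\end{proof}

Define
\[M=\{v\in L: h(v)\geq2k\text{ and }h^*(v)\geq2k\}.\]
Coloring each vertex outside $M$ by its value of $h$ or $h^*$, with a separate palette for each function, gives
\begin{equation}\label{EqEnds}
\chi(D\vert_{L\setminus M})\leq4k.
\end{equation}

Let $K$ be the vertex set of a connected component of the underlying graph of $D\vert_M$. Any path in $G$ between two vertices of $K$ lies in $M$, and hence in $K$. Together with (L2), this shows that the underlying graph of $G\vert_K$ is also connected.

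Among the paths in $G$ from $s$ to $t$ that meet $K$, let $Z=z_0z_1\cdots z_N$ be a longest one. Let $Z^\circ$ be the corresponding cycle of length $N$ in $D$. For $v\in K$, we have $h(v)+h^*(v)\leq N$, so
\begin{equation}\label{EqRange}
2k\leq h(v)\leq N-2k.
\end{equation}
For $v\in L\setminus V(Z)$, an \dfn{entry} of $v$ is a path in $G$ that ends at $v$ and meets $Z$ exactly in its first vertex. An \dfn{exit} of $v$ is a path in $G$ that starts at $v$ and meets $Z$ exactly in its last vertex. Every such $v$ has an entry and an exit.

\begin{lemma}\label{LemSpine}
The following statements hold.
\begin{enumerate}[(i)]
\item If $G$ contains a path (possibly of length $0$) from $z_i$ to a vertex of $K$, then $h(z_i)=i$.
\item Every $v\in K\setminus V(Z)$ has an entry whose first vertex $z_i$ satisfies $i<h(v)<i+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we first note that $z_i\cdots z_N$ meets $K$. Indeed, if $Z$ meets $K$ before $z_i$, then $z_i$ lies on a path in $G$ between two vertices of $K$, so $z_i\in K$. Now replace $z_0\cdots z_i$ with a longest path from $s$ to $z_i$. The new path from $s$ to $t$ still meets $K$, so $h(z_i)\leq i$. The reverse inequality is clear.

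For (ii), call an entry \emph{deep} if its first vertex $x$ satisfies $h(x)\geq k$, and call an exit \emph{deep} if its last vertex $y$ satisfies $h^*(y)\geq k$. Let $v\in K\setminus V(Z)$. An entry and an exit of $v$ combine into a path $R$ from some $z_i$ to some $z_j$, where $i<j$. Substituting $R$ for $z_i\cdots z_j$ gives a path from $s$ to $t$ that meets $K$, so $R$ has length at most $j-i$. If the entry or the exit is deep, then Lemma~\ref{LemTwoPaths}, applied to $R$ and $z_i\cdots z_j$, shows that $R$ has length less than $k$.

Suppose $v$ has a deep entry. Then all of its exits have length less than $k$. A longest path from $v$ to $t$ has length at least $2k$ and begins with an exit, so that exit is deep. By symmetry, $v$ has a deep entry if and only if it has a deep exit. Say that a vertex of $K$ is \emph{tied} if it lies on $Z$ or has a deep entry and a deep exit.

Let $(u,v)$ be an arc of $G\vert_K$. Suppose $u$ is tied and $v\notin V(Z)$. If $u\in V(Z)$, then $(u,v)$ is a deep entry of $v$; otherwise, appending $(u,v)$ to a deep entry of $u$ gives one. Thus, $v$ is tied whenever $u$ is. The same argument with exits shows that $u$ is tied whenever $v$ is. Since $G\vert_K$ is connected and $K$ meets $Z$, every vertex of $K$ is tied.

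It follows that every entry of a vertex $v\in K\setminus V(Z)$ has length less than $k$. A longest path from $s$ to $v$ ends with an entry, say of length $\ell$ and with first vertex $z_i$. By (i), we have $h(v)=h(z_i)+\ell=i+\ell$.
\end{proof}

We color the vertices of $K$ on $Z$ and off $Z$ separately. For the former, we use crossing chords, as is common in the study of the Hamiltonian case (see, for instance, \cite{ElJoubbeh}).

\begin{lemma}\label{LemOn}
We have $\chi(D\vert_{K\cap V(Z)})\leq3k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemSpine} and \eqref{EqRange}, every $z_i\in K$ satisfies $2k\leq i\leq N-2k$. Partition these vertices into $k$ classes according to the residue of $i$ modulo $k$. Every subpath of $Z^\circ$ between two distinct vertices of one class has length at least $k$.

Suppose two arcs within one class cross, meaning that their four ends are distinct and alternate around $Z^\circ$. The two tails are then consecutive among the four ends. Hence, we can name the ends $p_1,p_2,p_3,p_4$ in cyclic order so that the arcs are $(p_1,p_3)$ and $(p_2,p_4)$. There are two paths from $p_1$ to $p_4$. One uses $(p_1,p_3)$ and then follows $Z^\circ$, while the other follows $Z^\circ$ to $p_2$ and then uses $(p_2,p_4)$. Together with the subpath of $Z^\circ$ from $p_4$ to $p_1$, they form a $k$-bispindle.

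Therefore, no two arcs within a class cross. Each class induces an outerplanar graph, which is $3$-colorable.
\end{proof}

\begin{lemma}\label{LemOff}
We have $\chi(D\vert_{K\setminus V(Z)})\leq4k$.
\end{lemma}

\begin{proof}
Let $U=L\setminus V(Z)$, and let $G'$ be a maximal acyclic subdigraph of $D\vert_U$ that contains $G\vert_U$. By maximality, any two vertices of $U$ that are adjacent in $D$ are joined by a path of $G'$ in some direction. As in the usual proof of the Gallai--Roy theorem, the greatest length of a path in $G'$ starting at a vertex is therefore a proper coloring of $D\vert_U$. Let $W$ be the set of vertices in $K\setminus V(Z)$ at which some path of length $k$ in $G'$ starts. The vertices of $K\setminus V(Z)$ outside $W$ can be colored with $k$ colors. We will show that the residue of $h$ modulo $3k$ is a proper coloring of $D\vert_W$.

Let $u,v\in W$ be adjacent, and name them so that $G'$ contains a path $P$ from $u$ to $v$. Take a path of length $k$ in $G'$ starting at $v$, and follow it by an exit of its last vertex. Call the resulting walk $R$, and let $z_j$ be its last vertex. Let $E_u$ and $E_v$ be the entries of $u$ and $v$ given by Lemma~\ref{LemSpine}, and let $z_{i_u}$ and $z_{i_v}$ be their first vertices.

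Consider the concatenations $E_uPR$ and $E_vR$ as walks in $D$. Each has length greater than $k$ and has its ends on $Z^\circ$. The internal vertices of each form a walk in the acyclic digraph $G'$, so they are distinct and lie off $Z^\circ$. If the ends of one of these walks divided $Z^\circ$ into two paths of length at least $k$, then that walk and $Z^\circ$ would form a $k$-bispindle. Hence, both $i_u-j$ and $i_v-j$ are congruent modulo $N$ to integers of absolute value less than $k$.

Since $h(u)-i_u$ and $h(v)-i_v$ lie in $\{1,\ldots,k-1\}$, it follows that $h(u)-h(v)\equiv d\pmod N$ for some $d$ with $|d|<3k$. By \eqref{EqRange}, we have $|h(u)-h(v)|\leq N-4k$, so in fact $h(u)-h(v)=d$. Finally, $d\neq0$ because $h$ is a proper coloring of $D\vert_L$. Thus, $h(u)\not\equiv h(v)\pmod{3k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSpindles}]
Lemmas~\ref{LemOn} and~\ref{LemOff} show that each component of $D\vert_M$ has chromatic number at most $7k$. Combining this with \eqref{EqEnds}, we see that $\chi(D\vert_L)\leq11k$ for every lap digraph $D$ with no $k$-bispindle. A subdivision of a $k$-bispindle is again a $k$-bispindle, so Proposition~\ref{PropLayers} implies that every strong digraph with no $k$-bispindle has chromatic number at most $22k$.
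\end{proof}

\begin{remark}
A $k$-bispindle has at least $3k-1$ vertices. The complete digraph on $3k-2$ vertices therefore shows that the bound in Theorem~\ref{ThmSpindles} has the correct order of magnitude.
\end{remark}

Deleting the return path from a $k$-bispindle leaves a $(1,k)$-cycle, so we obtain the promised improvement of the quadratic bound from \cite{KKMP}.

\begin{corollary}\label{CorTwoBlocks}
Let $C$ be an oriented cycle with two blocks, of lengths $k$ and $\ell$, where $k+\ell\geq3$. Every strong digraph $D$ with $\chi(D)>22\max\{k,\ell\}$ contains a subdivision of $C$.
\end{corollary}

\begin{corollary}\label{CorClassification}
Let $F$ be a $(p,q)$-bispindle with $p\geq q$. Every strong digraph of sufficiently large chromatic number contains a subdivision of $F$ if and only if $p\leq2$ and $q\leq1$.
\end{corollary}

\begin{proof}
If $p\leq2$ and $q\leq1$, then for large $k$, every $k$-bispindle contains a subdivision of $F$, and we can apply Theorem~\ref{ThmSpindles}. Otherwise, every subdivision of $F$ contains a $(3,0)$-bispindle or a $(2,2)$-bispindle. By \cite{CHLL}, there are strong digraphs of arbitrarily large chromatic number that contain neither.
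\end{proof}

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

\subsection{A linear bound for all oriented cycles}
The bound in Theorem~\ref{ThmCycles} is probably far from optimal. Linear bounds hold for Hamiltonian digraphs \cite{ElJoubbeh}, for some cycles with only one long block \cite{AlMniny}, and for all cycles with two blocks by Corollary~\ref{CorTwoBlocks}. This suggests the following strengthening of Conjecture~\ref{ConjCycles}.

\begin{conjecture}
There is an absolute constant $c$ such that for every oriented cycle $C$, every strong digraph $D$ with $\chi(D)>c|V(C)|$ contains a subdivision of $C$.
\end{conjecture}

By Proposition~\ref{PropLayers}, it would suffice to prove this for lap digraphs. A natural first step is a bound that is linear in $k$ for each fixed number of blocks.

\subsection{Sharp constants}
The largest chromatic number of a strong digraph with no $k$-bispindle lies between $3k-2$ and $22k$. Is it $(3+o(1))k$? Our argument loses a factor of $2$ by coloring even and odd layers separately, so a sharp result would have to account for the arcs between consecutive layers.

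\subsection{Other subdigraphs}
Which digraphs $F$ have a subdivision in every strong digraph of sufficiently large chromatic number? Theorem~\ref{ThmCycles} and Corollary~\ref{CorClassification} answer this question for oriented cycles and for bispindles. The next case to consider is that of arbitrary orientations of three internally disjoint paths with common ends. The proof of Proposition~\ref{PropLayers} applies to every digraph $F$ in which each vertex has degree at most $3$ and no vertex of degree $3$ is a source or a sink. For such $F$, the question again reduces to lap digraphs.

\end{document}
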